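\documentclass[11pt]{article}

\usepackage{palatino}
\usepackage{amsmath,amsthm,amsfonts,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\kg}{\mathfrak{g}}
\newcommand{\kh}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\kp}{\mathfrak{p}}
\newcommand{\kt}{\mathfrak{t}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Spinc}{\mathrm{Spin}^c}
\newcommand{\ds}{\mathrm{ds}}
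\newcommand{\reg}{\mathrm{reg}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\ddt}{\tfrac{d}{dt}\big|_{t=0}}
\DeclareMathOperator{\ind}{index}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sgn}{sgn}

\title{Quantisation commutes with reduction for the discrete series and
invariant indices: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the quantisation commutes with reduction theorems of
Hochs and Song for the discrete series index and the invariant index of a
deformed $\Spinc$-Dirac operator. Both the group and the orbit space may be
noncompact. The original argument uses an exact decomposition of the Dirac
operator along a global slice, from which a term of order zero is now known to
be missing. We only compare principal symbols. A single estimate on the slice
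shows that the term of order zero does not affect the index on any
multiplicity space, so it never has to be computed.
\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{HS}, Hochs and Song studied two indices of a deformed $\Spinc$-Dirac
operator on a manifold $M$ with a proper action by a Lie group $G$. The
\emph{discrete series index} counts discrete series representations in the
$L^2$-kernel. The \emph{invariant index} of \cite{Br2, HM1} counts invariant
sections in the kernel. Their main results, Theorems 2.11 and 2.13 in
\cite{HS}, express these indices in terms of quantisations of reduced spaces.
For compact groups, such a formula is available from \cite{HSK, PV}. The
problem is therefore to relate the indices on $M = G\times_K N$ to an index on
the slice $N$, where $K<G$ is maximal compact.

In \cite{HS}, this is done by decomposing the Levi--Civita connection, the
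spinor connection and the Riemannian density of $M$. The conclusion is that the
Dirac operator $D$ equals a graded sum $D_0$ of Dirac operators on $N$ and
$G/K$. Its kernel is then found from the realisation of the discrete series in
\cite{AS, Par}. However, Piazza, Posthuma, Song and Tang
\cite[Section 3.1]{PPST}, following an observation by Bismut and Ma, showed
that $D \neq D_0$ in general. The difference comes from the curvature of the
submersion $M\to G/K$; compare \cite{KvS}. If $M/G$ is compact, then $D$ and
$D_0$ still have the same index class in $K$-theory \cite{PPST}, where
induction from slices is well understood \cite{GMW, Hochs, HM2}. The discrete
series index is defined by an $L^2$-kernel, however, and $D-D_0$ may be
unbounded if $M/G$ is noncompact. We are not aware of an earlier proof that
deals with this term.

The proof in this paper has three steps.
\begin{enumerate}
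\item The operators $D$ and $D_0$ have the same commutators with functions, so
$B = D-D_0$ is a vector bundle endomorphism.
\item By the Lichnerowicz formula and the Cauchy--Schwarz inequality, the
deformed Dirac operator on $N$ and the Casimir operator of $K$ together
dominate any prescribed function on $N$, such as $2|B|$.
\item Hence on each multiplicity space, deleting $B$ is a homotopy of Fredholm
operators. After that, the index can be read off.
\end{enumerate}
No connection on $M$ is decomposed, no Jacobian is computed, and the
realisation of the discrete series on $G/K$ is not used. The same argument
handles the discrete series and the trivial representation. The formula for
compact groups is an input here, as it is in \cite{HS}. It enters only in the
last subsection, after the passage from $M$ to $N$ is complete. No lemma or
proposition from \cite{HS} is used. A few slips in the printed statements,
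including two signs, are corrected; see Remark \ref{rem statements}.

Several ingredients have earlier sources. The comparison of symbols is
Proposition 6.7 in \cite{Hochs}. The use of multiplicity spaces goes back to
work on homogeneous spaces \cite{AS, CM, Par}. The estimate in the second step
is a variant of those in \cite{Br1} and \cite[Section 3.2]{HSII}, and the idea
of adding the Casimir operator to obtain a compact resolvent appears in the
latter paper. What we add is that such an estimate, combined with
Parthasarathy's formula, makes $B$ a small perturbation on all multiplicity
spaces at once.

\subsection*{Overview}

Section \ref{sec prelim} contains the definitions, the results we quote, and
the statements to be proved. The first two steps above are carried out in
Section \ref{sec Dirac}, and the third in Section \ref{sec induction}. The
theorems are deduced in Subsection \ref{sec proofs}.


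\section{Preliminaries and results} \label{sec prelim}

Let $G$ be a connected, unimodular Lie group, and $K<G$ a maximal compact
subgroup. Let $G$ act properly and isometrically on a connected, complete,
even-dimensional Riemannian manifold $M$. We suppose that $M$ has an
equivariant $\Spinc$-structure, with spinor bundle $\cS = \cS^+\oplus\cS^-$,
Clifford action $c$ and determinant line bundle $L$.

Choose a $K$-invariant complement $\kp$ to $\kk$ in $\kg$, with a $K$-invariant
inner product. We assume that $\dim\kp = 2q$ is even, and that the action by
$K$ on $\kp$ lifts to $\Spin(\kp)$. The spinor module
$S_{\kp} = S_{\kp}^+\oplus S_{\kp}^-$ then defines
$\pi_{\kp} := S_{\kp}^+ - S_{\kp}^- \in R(K)$. On a maximal torus, its
character is a product of $q$ factors of the form $e^{x/2}-e^{-x/2}$, so
\begin{equation} \label{eq dual}
\pi_{\kp}^* = (-1)^q \pi_{\kp}.
\end{equation}

We write $|\cdot|$ for pointwise norms and $\|\cdot\|$ for Hilbert space norms.
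The restrictions of an odd operator $P$ to even and odd elements are denoted by
$P^+$ and $P^-$.

\subsection{Slices and product metrics}

Fix a closed, $K$-invariant submanifold $N\subset M$ with $M = G\times_K N$.
This exists by \cite{Abels}. It is connected, and complete in the induced
metric. For $n\in N$, we have $T_nM = T_nN\oplus\kp$, where $X\in\kp$
corresponds to $\ddt\exp(tX)n$. The metric on $M$ is a \emph{product metric} if
these decompositions are orthogonal and induce the given inner product on
$\kp$.

Since the complex Clifford algebra $\Cl(\kp)$ equals $\End(S_{\kp})$, for a
product metric we have
\begin{equation} \label{eq Clifford}
\cS|_N = \cS_N\otimes S_{\kp}, \qquad
c(\xi+X) = c(\xi)\otimes 1 + \varepsilon\otimes c(X)
\quad (\xi\in TN,\ X\in\kp).
\end{equation}
Here $\cS_N := \Hom_{\Cl(\kp)}(S_{\kp}, \cS|_N)$ is a spinor bundle on $N$ with
determinant line bundle $L|_N$, and $\varepsilon$ is its grading operator.

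\subsection{Deformed Dirac operators}

An invariant Hermitian connection $\nabla^L$ on $L$ and the Levi--Civita
connections determine $\Spinc$-Dirac operators $D$ on $\cS$ and $D_N$ on
$\cS_N$. For $X\in\kg$, let $X^M_m = \ddt\exp(-tX)m$, and let $\cL_X$ be the
infinitesimal action on sections of an equivariant vector bundle. The momentum
map $\mu\colon M\to\kg^*$ is given by
\[
2i\langle\mu, X\rangle = \cL_X - \nabla^L_{X^M}.
\]
As in \cite{HS}, the connection is taken so that $\mu(N)\subset\kk^*$, the
annihilator of $\kp$. Identify $\kk^*$ with $\kk$ by an invariant inner
product, and set
\[
(v_N)_n := \ddt\exp(2t\mu(n))n \qquad (n\in N).
\]
Let $v$ be the $G$-invariant vector field on $M$ extending $v_N$. For a
nonnegative function $f\in C^{\infty}(M)^G = C^{\infty}(N)^K$, put
\[
D_{fv} := D + ic(fv), \qquad D_{fv_N} := D_N + ic(fv_N).
\]
By completeness, both operators are essentially self-adjoint on compactly
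supported smooth sections \cite{Chernoff}.

\begin{assumption} \label{ass zeroes}
The zero set of $v$ is cocompact; equivalently, that of $v_N$ is compact.
\end{assumption}

Given a nonnegative $\psi\in C^{\infty}(M)^G$, we call $f$
\emph{$\psi$-admissible} if
\begin{equation} \label{eq admissible}
f^2 \geq \psi\,(|df|+f+1)
\end{equation}
outside a cocompact set. Such functions exist: take
$1/f = \sum_j\delta_j\chi_j$, for an invariant partition of unity $\{\chi_j\}$
with cocompact supports and small enough $\delta_j>0$. We say that a statement
holds \emph{for admissible $f$} if there is a $\psi$ such that it holds for all
$\psi$-admissible $f$. Finitely many such statements can be combined by adding
the functions $\psi$.

Let $h\in C^{\infty}(M)$ be a cutoff function, so that
$\int_G h(gm)^2\,dg = 1$ for all $m \in M$. Let $\ker_{L^2_T}(D_{fv})^G$ be the
space of smooth, $G$-invariant sections $s$ with $D_{fv}s = 0$ and
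$hs\in L^2(\cS)$. For admissible $f$, this space is finite-dimensional, and the
\emph{invariant index}
\[
\ind^G_{L^2_T}(D_{fv}) :=
\dim\ker_{L^2_T}(D_{fv}^+)^G - \dim\ker_{L^2_T}(D_{fv}^-)^G
\]
depends neither on $f$ nor on the complete, invariant Riemannian metric
\cite[Theorems 2.15 and 3.6]{Br2}.

\subsection{The index on the slice} \label{sec slice}

Choose a maximal torus $T<K$ and a positive Weyl chamber, and identify
$i\kt^*$ with $\kt^*$. Let $\Lambda_+$ be the set of dominant integral weights,
and $\rho_K$ the half-sum of the positive roots of $K$. For
$\lambda\in\Lambda_+ + \rho_K$, let $\pi^K_{\lambda}\in\hat K$ have highest
weight $\lambda-\rho_K$. For admissible $f$, all $K$-multiplicities in
$\ker_{L^2}(D_{fv_N})$ are finite, and
\[
\ind_K(D_{fv_N}) := \ker_{L^2}(D_{fv_N}^+) - \ker_{L^2}(D_{fv_N}^-)
\]
is an element of the completed representation ring $\hat R(K)$ that does not
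depend on $f$ \cite[Theorem 2.9]{Br1}.

For a relatively open face $\sigma$ of the chamber, let $\kk_{\sigma}$ be the
stabiliser algebra of its points, and $\rho_{\sigma}$ the half-sum of the
positive roots of $\kk_{\sigma}$. Let $\kk^N$ be the generic infinitesimal
stabiliser of the action by $K$ on $N$. Suppose $\kh$ is the stabiliser algebra
of an element of $\kk$, and that $[\kh,\kh]$ is conjugate to $[\kk^N,\kk^N]$.
Let $\cF(\kh)$ be the set of faces $\sigma$ with $\kk_{\sigma}$ conjugate to
$\kh$. If $\mu|_N$ is proper, set
\begin{equation} \label{eq m}
m_{\lambda} :=
\sum_{\sigma\in\cF(\kh),\ \lambda-\rho_{\sigma}\in\sigma}
Q^{\Spinc}(N_{\lambda-\rho_{\sigma}}).
\end{equation}
Here $N_{\xi} = (\mu|_N)^{-1}(\xi)/K_{\xi}$, and the integer
$Q^{\Spinc}(N_{\xi})$ is its quantisation as defined in \cite[Section 5]{PV}.
If there is no such $\kh$, set $m_{\lambda} := 0$.

\begin{theorem}[{\cite[Theorem 1.1 and Subsection 3.4]{HSK}, extending
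\cite{PV}}] \label{thm compact}
If $\mu|_N$ is proper, then for admissible $f$ and all
$\lambda \in \Lambda_+ + \rho_K$,
\[
[\ind_K(D_{fv_N}):\pi^K_{\lambda}] = m_{\lambda}.
\]
\end{theorem}

For reductive $G$ and $\xi\in\kk^*$, the reduced space
$M_{\xi} = \mu^{-1}(\xi)/G_{\xi}$ equals $N_{\xi}$
\cite[Proposition 3.13]{HM2}, and $Q^{\Spinc}(M_{\xi})$ is defined in \cite{HS}
as $Q^{\Spinc}(N_{\xi})$. So \eqref{eq m} is a sum of quantisations of reduced
spaces of $M$.

\subsection{Discrete series representations} \label{sec ds}

In this subsection, $G$ is semisimple with discrete series, so that $T$ is a
Cartan subgroup of $G$. Then $\kk$ and $\kg/\kk$ have no $T$-weights in common,
so $\kp$ is the Cartan complement of $\kk$. Its intersections with the
noncompact simple ideals of $\kg$ are irreducible and pairwise inequivalent
under $K$. Hence the inner product on $\kp$ extends to a $G$-invariant form
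$\beta$ on $\kg$ that is a positive multiple of the Killing form on each simple
ideal. Let $\{X_j\}$ be an orthonormal basis of $\kp$, let $\{Y_a\}$ be a basis
of $\kk$ that is orthonormal for $-\beta$, and let
\[
\Omega := -\sum_a Y_a^2
\]
be the Casimir element of $K$. (For other groups $G$ we use the same notation,
with any invariant inner product on $\kk$ in place of $-\beta$.)

The discrete series representations $\pi^{\ds}_{\lambda}$ are labelled by their
Harish-Chandra parameters $\lambda\in(\Lambda_+ + \rho_K)^{\reg}$. These are
the elements of $\Lambda_+ + \rho_K$ not orthogonal to any root of $\kg$. For
such $\lambda$, define $\eta(\lambda) = \pm1$ by
\begin{equation} \label{eq eta}
\ch(\pi_{\kp})|_T = \eta(\lambda)
\prod_{\alpha\text{ noncompact},\ (\alpha,\lambda)>0}
(e^{\alpha/2}-e^{-\alpha/2}).
\end{equation}
This sign compares the orientation of $\kp$ used to grade $S_{\kp}$ with the
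one defined by $\lambda$. We need the following classical facts.

\begin{theorem}[Harish-Chandra, Parthasarathy] \label{thm ds facts}
Let $H$ be the dual of $\pi^{\ds}_{\lambda}$, and $H_{\fin}$ its space of
$K$-finite vectors.
\begin{enumerate}[(a)]
\item All $K$-multiplicities in $H$ are finite, and $H_{\fin}$ is a
$\kg$-module of smooth vectors.
\item On $S_{\kp}\otimes H_{\fin}$, the square of $\sum_j c(X_j)\otimes X_j$
differs from the diagonal action of $\Omega$ by a scalar.
\item In $\hat R(K)$, one has
$\pi_{\kp}\otimes H = \eta(\lambda)(\pi^K_{\lambda})^*$.
\end{enumerate}
\end{theorem}

For (a), see \cite[Chapter VIII]{Knapp}, and for (b), see
\cite[Section 3]{Par}. Part (c) is a form of Harish-Chandra's character formula
\cite{HC}; we recall how the sign arises. On regular elements of $T$, the
character of $\pi^{\ds}_{\lambda}$ is
\[
(-1)^q\,\frac{\sum_{\gamma\in W_K}\sgn(\gamma)e^{\gamma\lambda}}
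{\prod_{(\alpha,\lambda)>0}(e^{\alpha/2}-e^{-\alpha/2})},
\]
where $W_K$ is the Weyl group of $K$. Its product with \eqref{eq eta} is the
character of the virtual $K$-representation
$\pi_{\kp}\otimes\pi^{\ds}_{\lambda}$ \cite[Section 4]{AS}. So by Weyl's
character formula,
$\pi_{\kp}\otimes\pi^{\ds}_{\lambda} = (-1)^q\eta(\lambda)\pi^K_{\lambda}$.
Dualising and using \eqref{eq dual} gives (c).

The operator $D_{fv}$ is \emph{$\ds$-Fredholm} if every discrete series
representation has finite multiplicity in its $L^2$-kernel. In that case,
\[
\ind_{\ds}(D_{fv}) := \bigoplus_{\lambda\in(\Lambda_+ + \rho_K)^{\reg}}
\bigl([\ker_{L^2}(D_{fv}^+):\pi^{\ds}_{\lambda}]
- [\ker_{L^2}(D_{fv}^-):\pi^{\ds}_{\lambda}]\bigr)\,\pi^{\ds}_{\lambda}.
\]

\subsection{Quantisation commutes with reduction} \label{sec results}

In the next two theorems, $\mu$ is assumed to be \emph{$G$-proper}: preimages
of cocompact sets are cocompact. Because $M/G = N/K$, this makes $\mu|_N$
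proper. So the integers $m_{\lambda}$ in \eqref{eq m} are defined.

\begin{theorem}[The discrete series] \label{thm ds}
Let $G$ be semisimple with discrete series, and let $M$ have a product metric.
For admissible $f$, the operator $D_{fv}$ is $\ds$-Fredholm, and
\[
\ind_{\ds}(D_{fv}) = \bigoplus_{\lambda\in(\Lambda_+ + \rho_K)^{\reg}}
\eta(\lambda)\,m_{\lambda}\,\pi^{\ds}_{\lambda}.
\]
\end{theorem}

\begin{theorem}[The trivial representation] \label{thm invar}
Let $G$ be reductive, and write
$\pi_{\kp} = \sum_{\lambda}n_{\lambda}\pi^K_{\lambda}$. For every complete,
invariant Riemannian metric on $M$, and for admissible $f$,
\[
\ind^G_{L^2_T}(D_{fv}) =
(-1)^q\sum_{\lambda\in\Lambda_+ + \rho_K}n_{\lambda}m_{\lambda}.
\]
\end{theorem}

The argument also yields the vanishing result in Theorem 2.15 of \cite{HS}.

\begin{corollary} \label{cor AH}
Suppose that $M/G$ is compact, that $D$ is the Dirac operator of an equivariant
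$\Spin$-structure, and that some stabiliser group is not maximal compact. Then
$\ind^G_{L^2_T}(D) = 0$. If $G$ is semisimple with discrete series and $M$ has
a product metric, then also $\ind_{\ds}(D) = 0$.
\end{corollary}

\begin{remark} \label{rem statements}
Theorems \ref{thm ds} and \ref{thm invar} are Theorems 2.11 and 2.13 of
\cite{HS}, in the same generality. (Connectedness of $K$ and $N$ is implicit
there, through the use of Theorem \ref{thm compact}.) We have made the
following corrections.
\begin{enumerate}[(i)]
\item The signs $\eta(\lambda)$ and $(-1)^q$ are absent in \cite{HS}. To see
that they are needed, let $G = \mathrm{SL}(2,\R)$, let $N$ be a point, and let
$\cS_N = \cS_N^+$ be the character $z^k$ of $K$. Then $m_k=1$ and
$\pi_{\kp} = z - z^{-1}$. For $k\neq0$ the harmonic $L^2$-spinors are even or
odd according to the sign of $k$. For $k=1$ the invariant index is $-1$, while
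$n_1m_1 = 1$. The sign $\eta(\lambda)$ is only a matter of orientation. If, for
each $\lambda$, one grades $S_{\kp}$ so that $\eta(\lambda)=1$, and grades
$\cS_N$ accordingly via \eqref{eq Clifford}, then Theorem \ref{thm ds} takes
the form printed in \cite{HS}.
\item In \cite{HS}, the algebra $\kh$ is described in terms of the action by
$K$ on $M$. The proof there applies Theorem \ref{thm compact} to $N$, so the
action by $K$ on $N$ (equivalently, by $G$ on $M$) is the one that is meant.
\item In \cite{HS}, the left hand side of \eqref{eq admissible} is printed as
$f$, which makes the inequality impossible wherever $\psi\geq1$. We use $f^2$,
in line with \cite[Definition 2.12]{Br2}.
\end{enumerate}
There are also statements in \cite{HS} about kernels rather than indices, such
as Proposition 4.4 and the last sentence of Proposition 2.8 there. We neither
use nor assert these.
\end{remark}


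\section{The Dirac operator up to order zero} \label{sec Dirac}

From here until Subsection \ref{sec proofs}, the metric on $M$ is a product
metric.

\subsection{Comparing symbols}

We view a section $s$ of $\cS$ as the $K$-equivariant map on $G\times N$ given
by
\[
(g,n)\mapsto g^{-1}\cdot s(gn) \quad \in(\cS_N)_n\otimes S_{\kp}.
\]
The projection $M\to G/K$ is a Riemannian submersion, and each $g \in G$ maps
$N$ isometrically onto the fibre over $gK$. By Fubini's theorem,
$\int_M\varphi = \int_G\int_N\varphi(gn)\,dn\,dg$ for a suitably scaled Haar
measure. So
\begin{equation} \label{eq L2}
L^2(\cS) = \bigl(L^2(\cS_N)\otimes S_{\kp}\otimes L^2(G)\bigr)^K,
\end{equation}
where $K$ acts on $L^2(G)$ by right translations, and $G$ by left translations.
Let the $X_j$ act on the last factor as left-invariant vector fields.

\begin{lemma} \label{lem symbol}
There is an odd, Hermitian, $K$-equivariant endomorphism $B$ of the vector
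bundle $\cS_N\otimes S_{\kp}\to N$ such that for all $f$, on smooth sections,
\[
D_{fv} = D_{fv_N} + \varepsilon\otimes\sum_j c(X_j)\otimes X_j + B.
\]
\end{lemma}

\begin{proof}
The operator $D_0 := D_N + \varepsilon\otimes\sum_j c(X_j)\otimes X_j$ commutes
with $G$ and $K$, so it defines a $G$-equivariant differential operator on
$\cS$. It is odd, and it is symmetric by \eqref{eq L2} and unimodularity of
$G$. By \eqref{eq Clifford},
\[
[D_0,\varphi] = c(d\varphi) = [D,\varphi]
\]
for all $\varphi\in C^{\infty}(M)$. So $D-D_0$ is an odd, Hermitian,
$G$-equivariant endomorphism of $\cS$. Let $B$ be its restriction to $N$. Every
$G$-equivariant endomorphism of $\cS$ acts on maps on $G\times N$ through its
restriction to $N$. This applies to $D-D_0$, and also to $c(fv)$, whose
restriction is $c(fv_N)\otimes1$.
\end{proof}

\subsection{An estimate on the slice}

\begin{lemma} \label{lem estimate}
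Let $w\geq0$ be a continuous, $K$-invariant function on $N$. For admissible
$f$, there is a constant $C$, depending on $f$, such that for all
$u\in\Gamma^{\infty}_c(\cS_N)$,
\[
\|wu\|^2 \leq \|D_{fv_N}u\|^2 + \sum_a\|\cL_{Y_a}u\|^2 + C\|u\|^2.
\]
\end{lemma}

\begin{proof}
Let $\nabla$ be the spinor connection on $\cS_N$, and $\theta$ the one-form
dual to $v_N$. Then $D_{fv_N}$ is the Dirac operator of the Hermitian Clifford
connection $\nabla^f := \nabla + if\theta$. The curvatures of $\nabla^f$ and
$\nabla$ differ by $i(df\wedge\theta + f\,d\theta)$. So the Lichnerowicz
formula gives
\begin{equation} \label{eq Lich}
\|D_{fv_N}u\|^2 \geq \int_N\bigl(|\nabla^fu|^2 - b\,(|df|+f+1)|u|^2\bigr),
\end{equation}
for a positive, continuous, $K$-invariant function $b$ independent of $f$ and
$u$.

By definition, $v_N = \sum_a\phi_aY_a^N$ for certain functions $\phi_a$. Hence
$R := \nabla_{v_N} - \sum_a\phi_a\cL_{Y_a}$ is an endomorphism of $\cS_N$, and
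\[
if|v_N|^2u = \nabla^f_{v_N}u - \sum_a\phi_a\cL_{Y_a}u - Ru.
\]
Enlarge $b$ so that $b\geq|v_N|^2 + \sum_a\phi_a^2 + |R|^2$. Then by the
Cauchy--Schwarz inequality,
\[
b^{-1}f^2|v_N|^4|u|^2 \leq |\nabla^fu|^2 + \sum_a|\cL_{Y_a}u|^2 + |u|^2.
\]
Together with \eqref{eq Lich}, this yields
\[
\|D_{fv_N}u\|^2 + \sum_a\|\cL_{Y_a}u\|^2 \geq \int_NF|u|^2,
\]
where $F := b^{-1}f^2|v_N|^4 - 1 - b\,(|df|+f+1)$. By Assumption
\ref{ass zeroes}, we can choose $\psi$ with $\psi\geq b(b+1+w^2)/|v_N|^4$
outside a compact subset of $N$. If $f$ is $\psi$-admissible, then $F\geq w^2$
outside a compact set. Hence $F\geq w^2-C$ on all of $N$, for some $C$.
\end{proof}


\section{Induction} \label{sec induction}

Fix a continuous, proper, $K$-invariant function $w\colon N\to[0,\infty)$ with
\[
w\geq2|B|.
\]
Take $\psi$ large enough for Lemma \ref{lem estimate} to apply to $w$, and for
$\ind_K(D_{fv_N})$ and $\ind^G_{L^2_T}(D_{fv})$ to be defined. Let $f$ be any
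$\psi$-admissible function. These choices involve no representation of $G$.

\subsection{Multiplicity spaces}

Let $H$ be either the trivial representation $\C$ or, for $G$ as in Subsection
\ref{sec ds}, the dual of a discrete series representation. Put
\[
E := S_{\kp}\otimes H_{\fin}, \qquad
\partial := \sum_j c(X_j)\otimes X_j\colon E\to E.
\]
The $K$-isotypical components $E_{\tau}$ of $E$, for $\tau \in \hat K$, are
finite-dimensional, and $\partial$ restricts to an odd, self-adjoint operator
on each of them. There is a constant $C_H$ such that
\begin{equation} \label{eq Casimir}
(\Omega e,e) \leq \|\partial e\|^2 + C_H\|e\|^2 \qquad (e\in E).
\end{equation}
For the discrete series, this follows from Theorem \ref{thm ds facts}(b). For
$H=\C$, it holds because $E$ is finite-dimensional.

The scalar by which $\Omega$ acts in $\tau$ is nonnegative, and tends to
infinity as $\tau$ leaves finite subsets of $\hat K$. So $\ker\partial$ is
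finite-dimensional by \eqref{eq Casimir}. Linear algebra in each $E_{\tau}$ now
gives
\begin{equation} \label{eq Euler}
\ker\partial^+ - \ker\partial^- = E^+ - E^- = \pi_{\kp}\otimes H
\quad\in R(K).
\end{equation}

Consider the Hilbert space $\cH$ and its dense subspace $\cC$ given by
\[
\cH := \bigl(L^2(\cS_N)\otimes S_{\kp}\otimes H\bigr)^K, \qquad
\cC := \bigl(\Gamma^{\infty}_c(\cS_N)\otimes E\bigr)^K,
\]
where the tensor product in $\cC$ is algebraic. On $\cC$ we have the odd,
symmetric operators
\[
A := D_{fv_N}\otimes1 + \varepsilon\otimes\partial
\qquad\text{and}\qquad B = B\otimes1_H.
\]

\begin{proposition} \label{prop Fredholm}
The operator $A+B$ is essentially self-adjoint on $\cC$. Its closure has
compact resolvent, and
\[
\dim\ker(A+B)^+ - \dim\ker(A+B)^-
= \dim\bigl(\ind_K(D_{fv_N})\otimes(\pi_{\kp}\otimes H)\bigr)^K.
\]
\end{proposition}

\begin{proof}
We first treat $A$. The space $\cH$ is the orthogonal sum of the spaces
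$\cH_{\tau} := (L^2(\cS_N)\otimes E_{\tau})^K$. On each of these, $A$ is a
bounded, symmetric perturbation of $D_{fv_N}\otimes1$. So $A$ is essentially
self-adjoint on $\cC$. Let $\cW$ be the domain of its closure, with the graph
norm. The two terms in $A$ anticommute, so
\begin{equation} \label{eq square}
\|Au\|^2 = \|D_{fv_N}u\|^2 + \|\partial u\|^2
\end{equation}
for $u\in\cC$, and by continuity for $u \in \cW\cap\cH_{\tau}$. It follows that
\[
\ker A = \bigl(\ker_{L^2}(D_{fv_N})\otimes\ker\partial\bigr)^K
\]
as graded spaces. By \eqref{eq Euler}, the index formula holds with $A$ in
place of $A+B$.

Let $u\in\cC$. Since $u$ is $K$-invariant, we have
$(\cL_{Y_a}\otimes1)u = -(1\otimes Y_a)u$. Hence
$\sum_a\|(\cL_{Y_a}\otimes1)u\|^2 = (\Omega u,u)$, where $\Omega$ acts on $E$.
Apply Lemma \ref{lem estimate} to the components of $u$ in an orthonormal basis
of $E$, and then use \eqref{eq Casimir} and \eqref{eq square}. The result is
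\begin{equation} \label{eq key}
\|wu\|^2 - C\|u\|^2 \ \leq\ \|D_{fv_N}u\|^2 + (\Omega u,u)
\ \leq\ \|Au\|^2 + C_H\|u\|^2.
\end{equation}
This has two consequences.

The first is that the inclusion $\cW\hookrightarrow\cH$ is compact. Indeed, let
$u$ run over a subset of $\cC$ that is bounded in $\cW$. By \eqref{eq key}, the
quantities $(\Omega u,u)$, $\|wu\|$ and $\|D_{fv_N}u\|$ are bounded. The first
bound makes the component of $u$ outside a large finite sum of spaces
$\cH_{\tau}$ uniformly small. The remaining component is a section of a fixed
vector bundle of finite rank, and it satisfies the other two bounds. Its norm
outside a large compact set is uniformly small, since $w$ is proper. On compact
sets, it is bounded in the first Sobolev norm, since $D_{fv_N}$ is elliptic. By
Rellich's lemma, the subset is precompact in $\cH$.

The second is that, because $w\geq2|B|$, there is a constant $C'$ with
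\[
\|Bu\| \leq \tfrac12\|Au\| + C'\|u\| \qquad (u \in \cC).
\]
So $B$ extends to a bounded operator $\cW\to\cH$. By the Kato--Rellich theorem
\cite[Section V.4.1]{Kato}, for every $t\in[0,1]$ the operator $A+tB$ is
self-adjoint on $\cW$, with core $\cC$. Its resolvent is bounded as a map into
$\cW$, and hence compact on $\cH$. Therefore
\[
(A+tB)^+\colon\cW^+\to\cH^-
\]
is a norm-continuous path of Fredholm operators, with cokernels
$\ker(A+tB)^-$. Its indices at $t=0$ and $t=1$ are equal.
\end{proof}

\subsection{Kernels}

\begin{lemma} \label{lem kernels}
If $H=\C$, then $\ker_{L^2_T}(D_{fv})^G \cong \ker(A+B)$. If $H$ is dual to a
discrete series representation $V$, then the $V$-isotypical part of
$\ker_{L^2}(D_{fv})$ is isomorphic to $V\otimes\ker(A+B)$. Both isomorphisms
preserve the gradings.
\end{lemma}

\begin{proof}
Invariant sections $s$ of $\cS$ correspond to maps on $G\times N$ that do not
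depend on $g$. For these, $\|hs\| = \|s|_N\|$ by the integration formula before
\eqref{eq L2}. By Lemma \ref{lem symbol}, $D_{fv}$ acts on them as the elliptic
operator $D_{fv_N}+B$, which is $A+B$ for $H=\C$. This operator is essentially
self-adjoint on $\cC$, so the kernel of its closure consists of all its
distributional solutions in $\cH$. These are smooth by ellipticity. This proves
the first claim.

Now let $H=V^*$. By the Schur orthogonality relations
\cite[Chapter IX]{Knapp}, the map
$x\otimes y\mapsto(g\mapsto\langle x,gy\rangle)$ is a multiple of a unitary
isomorphism from $V\otimes H$ onto the $V$-isotypical part of $L^2(G)$. Left
translations act on $x$, and right translations on $y$. By \eqref{eq L2}, the
$V$-isotypical part of $L^2(\cS)$ is therefore $V\otimes\cH$. For $x\in V$ and
$u\in\cC$, the element $x\otimes u$ corresponds to the smooth section
$(g,n)\mapsto\langle x,g\,u(n)\rangle$, where $g$ acts on the factor $H$. So
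Lemma \ref{lem symbol} gives
\[
D_{fv}(x\otimes u) = x\otimes(A+B)u.
\]
In particular, $x\otimes u$ lies in the maximal domain of $D_{fv}$, on which
$D_{fv}$ is self-adjoint. As $D_{fv}$ commutes with $G$, it restricts to a
self-adjoint operator on $V\otimes\cH$. This restriction extends the
essentially self-adjoint operator $1\otimes(A+B)$, so it equals the closure of
that operator. Its kernel is $V\otimes\ker(A+B)$.
\end{proof}

We can now pass from $M$ to $N$. Note that $\mu$ need not be $G$-proper here.

\begin{proposition} \label{prop induction}
For a product metric and admissible $f$,
\begin{equation} \label{eq ind invar}
\ind^G_{L^2_T}(D_{fv}) =
(-1)^q\sum_{\lambda}n_{\lambda}\,[\ind_K(D_{fv_N}):\pi^K_{\lambda}],
\end{equation}
where $\pi_{\kp} = \sum_{\lambda}n_{\lambda}\pi^K_{\lambda}$. If $G$ is
semisimple with discrete series, then $D_{fv}$ is $\ds$-Fredholm, and for all
$\lambda\in(\Lambda_+ + \rho_K)^{\reg}$,
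\begin{equation} \label{eq ind ds}
[\ind_{\ds}(D_{fv}):\pi^{\ds}_{\lambda}] =
\eta(\lambda)\,[\ind_K(D_{fv_N}):\pi^K_{\lambda}].
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{lem kernels} and Proposition \ref{prop Fredholm}, the
multiplicities in question are finite, and each left hand side equals
\[
\dim\bigl(\ind_K(D_{fv_N})\otimes(\pi_{\kp}\otimes H)\bigr)^K
\]
for the corresponding $H$. For $H=\C$, we have
$\pi_{\kp} = (-1)^q\sum_{\lambda}n_{\lambda}(\pi^K_{\lambda})^*$ by
\eqref{eq dual}. For $H = (\pi^{\ds}_{\lambda})^*$, use Theorem
\ref{thm ds facts}(c).
\end{proof}

\subsection{Proofs of the theorems} \label{sec proofs}

\begin{proof}[Proof of Theorem \ref{thm ds}]
The operator $D_{fv}$ is $\ds$-Fredholm by Proposition \ref{prop induction}.
Insert Theorem \ref{thm compact} into \eqref{eq ind ds}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm invar}]
For a complete product metric, insert Theorem \ref{thm compact} into
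\eqref{eq ind invar}. Neither side of the resulting equality depends on the
complete, invariant metric, so it remains to see that a complete product metric
exists. Choose a proper function $r\in C^{\infty}(N)^K$, and a $K$-invariant
metric on $N$ for which $|dr|\leq1$. For the associated product metric,
$gn\mapsto(gK,r(n))$ is a proper Lipschitz map from $M$ to the complete
manifold $G/K\times\R$. So this metric is complete.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor AH}]
As in the previous proof, we may use a product metric. Now $v=0$, and $\cS_N$
is the spinor bundle of an equivariant $\Spin$-structure on the compact,
connected manifold $N$. The connected group $K$ acts nontrivially on $N$, since
otherwise all stabilisers in $M$ would be conjugate to $K$. By the theorem of
Atiyah and Hirzebruch \cite{AH}, this implies that $\ind_K(D_N)=0$. Now apply
Proposition \ref{prop induction}.
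\end{proof}


\end{document}
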